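# A short proof that small cancellation groups have star-free geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermiller, Holt and Rees proved that the geodesic words of a finite $C'(1/6)$ or $C'(1/4)$–$T(4)$ presentation form a star-free regular language. We give a shorter proof, based on one geometric fact: all shortcuts past a long geodesic segment go through a common vertex. It follows that the cone of a geodesic word is determined by a bounded suffix and one bounded integer, and is monotone in that integer. This gives both regularity and star-freeness.

## 1. Introduction

Let $G=\langle X\mid R\rangle$ be a finite presentation with cyclically reduced relators. Put $A=X\sqcup X^{-1}$, and let $L\subseteq A^*$ be the set of all geodesic words. A language is *star-free* if it can be built from finite languages by concatenation and Boolean operations. We assume throughout that the symmetrized presentation satisfies

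- **(A)** $C'(1/6)$, or
- **(B)** $C'(1/4)$ and $T(4)$.

**Theorem 1** (Hermiller–Holt–Rees [4, Theorem 3.1]). *The language $L$ is regular and star-free.*

### The known proof

To our knowledge the original proof is the only one in the literature. It obtains regularity from the hyperbolicity of $G$ [8] and the theorem that hyperbolic groups have regular geodesics [2], [3, Theorem 3.4.5].

For star-freeness it uses Schützenberger's theorem [6] and argues by contradiction from an extremal family of words $uv^nw$. By Strebel's classification [8], the relevant van Kampen diagram is a ladder. The proof selects a longest subword of $v^n$ of a certain kind and shows that its internal occurrences all bound faces. An analysis of the neighbouring faces then shows that certain rungs have equal labels. Finally, one period of suitable length is cut out of the diagram.

### What is new

Fix an integer $\rho\ge4$ that bounds the lengths of the relators, and put $K=\rho^2$. Call a path in the Cayley graph *critical* if it is not geodesic but all its proper subpaths are.

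**Bottleneck Lemma.** *For every geodesic path $z$ of length $K$ there is a vertex $m$ with the following property. If $\alpha$ is any critical path containing $z$ as a subpath, then every geodesic joining the ends of $\alpha$ passes through $m$.*

The *cone* of a word $x$ is $T(x)=\{w\in A^*: xw\in L\}$. The lemma gives the following structural statement, from which Theorem 1 follows in a few lines.

**Theorem 2.** *For each word $z$ of length $K$, the cones $T(uz)$, $u\in A^*$, form a finite chain under inclusion.*

This route needs no extremal counterexample, no periodic diagram, no comparison of rung labels (the longest lemma of the original proof, [4, Lemma 3.4]) and no surgery. It also proves regularity, so hyperbolicity and Cannon's theorem are not used.

Some ingredients are old. Steps 1 and 2 in Section 3 adapt the length count and the overlap argument of [4, Lemmas 3.2 and 3.3], and are proved in full here. That monotonicity forces aperiodicity is well known in automata theory [7], [1, §4.1].

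The argument occupies Sections 3 and 4. Its two classical inputs, the ladder lemma and Schützenberger's theorem, are both used in [4] as well. Section 5 proves the first, and an optional appendix shows how to do without the second.

## 2. Preliminaries

Write $|w|$ for the length of a word or path, and $\|g\|$ for the word length of $g\in G$. Let $R_*$ be the set of cyclic conjugates of the relators and their inverses. A *relator loop* is a closed path in the Cayley graph labelled by an element of $R_*$. A *piece* is a common prefix of two distinct elements of $R_*$, or a path with such a label. Hence:

> **(P)** If two relator loops share a subpath that is not a piece, then they are identical when read starting with that subpath.

Put $k=6$ in case (A) and $k=4$ in case (B). Condition $C'(1/k)$ says that a piece contained in $r\in R_*$ has length less than $|r|/k$.

Condition $T(4)$ says that if no two of $r_1,r_2,r_3\in R_*$ are mutually inverse, then one of $r_1r_2$, $r_2r_3$, $r_3r_1$ is freely reduced. We use it in the usual form:

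> **(T)** In case (B), there are no three edges at a vertex such that each two of them are consecutive on some relator loop.

Indeed, three such outgoing edges, with labels $x_1,x_2,x_3$, give words $r_i\in R_*$ that begin with $x_i$ and end with $x_{i+1}^{-1}$ (indices mod 3). These violate $T(4)$.

The next lemma is a form of Strebel's description of thin diagrams [8]. It is proved in Section 5.

**Ladder Lemma.** *Let $\alpha$ be a critical path from $a$ to $b$ with $|\alpha|>\rho$, and let $\beta$ be a geodesic from $a$ to $b$. Then $\alpha\beta^{-1}$ bounds a van Kampen diagram that is a single row of at least two faces:*

```
       .------+-------+-- ... --+------.      α  (tops)
      /       |       |         |       \
     a        |       |         |        b
      \       |       |         |       /
       '------+-------+-- ... --+------'      β  (bottoms)
```

*Consecutive faces share a nonempty piece, called a* rung. *The boundary of each face consists of a nonempty subpath of $\alpha$ (its* top*), a nonempty subpath of $\beta$ (its* bottom*), and its one or two rungs.*

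Tops and bottoms are geodesic, so each has length at most half the perimeter of its face, and hence at most $\rho/2$. We also have:

> **(N)** In case (A), no top is a piece.

Otherwise the top and the rungs would cover less than half the perimeter, leaving more than half for the bottom.

**Schützenberger's theorem** [6]. *A regular language $L$ is star-free if and only if there is an $N$ such that $uv^Nw\in L\iff uv^{N+1}w\in L$ for all words $u,v,w$.*

## 3. Proof of the Bottleneck Lemma

If no critical path contains $z$, any vertex will do. Otherwise consider the ladders of all pairs $(\alpha,\beta)$, where $\alpha$ is a critical path containing $z$ and $\beta$ is a geodesic with the same ends. We find a relator loop in one ladder and show that it occurs in all of them.

**Step 1: choosing $m$.** Fix one ladder. Delete $\rho$ edges from each end of $z$, and consider the faces whose tops meet what remains. They are consecutive, and there are at least $(\rho^2-2\rho)/(\rho/2)\ge\rho$ of them. Their tops lie in $z$, at distance at least $\rho/2$ from its ends.

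One of these faces has its top at least as long as its bottom. Otherwise their bottoms would exceed their tops in total length by at least $\rho$. We could then shorten $\beta$ by going up a rung, along these tops, and down a rung.

Let $s$ be the top of such a face and $C$ its relator loop. Then $|C|<2|s|+2|C|/k$, so
$$
|s|>|C|/3\ \text{ in case (A)},\qquad |s|>|C|/4\ \text{ in case (B)}. \tag{1}
$$
Extend $s$ in both directions for as long as $C$ and $z$ run together, obtaining a path $\bar s$. Since $\bar s$ is geodesic, we can write $C=\bar s q$ with $|q|\ge|C|/2$. Let $m$ be the middle vertex of $q$, or either middle vertex if there are two.

**Step 2: every ladder contains $C$.** Now take the ladder of an arbitrary pair $(\alpha',\beta')$. Its tops cover $s$. We claim that one of them overlaps $s$ in a path that is not a piece.

*Case (A).* If $s$ contains a whole top, this is (N). Otherwise at most two tops cover $s$, and by (1) one of the overlaps is longer than $|C|/6$.

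*Case (B).* Suppose that a rung ends at an inner vertex of $s$. The edge of the rung and the two edges of $s$ at that vertex are pairwise consecutive on three relator loops, namely $C$ and the loops of the two faces beside the rung. This contradicts (T). So $s$ lies in a single top, and $s$ is not a piece by (1).

This proves the claim. By (P), the face $F$ with this top has relator loop $C$.

**Step 3: $\beta'$ passes through $m$.** The top of $F$ overlaps $s$ and has length at most $\rho/2$. So it lies in $z$, and therefore in $\bar s$. The rungs of $F$ adjoin its top and are shorter than $|C|/4\le|q|/2$, so they do not reach the midpoint of $q$. Hence $m$ lies on the bottom of $F$, which is part of $\beta'$. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** The cone of a non-geodesic word is empty, so we need only consider $u$ with $uz\in L$. In particular we may assume that $z\in L$. Draw $z$ as a path starting at $1$, and let $m\in G$ be given by the Bottleneck Lemma.

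Clearly $T(uz)\subseteq T(z)$. We claim that for $w\in T(z)$,
$$
uzw\notin L\iff \|um\|+\|m^{-1}zw\|<|uzw|. \tag{2}
$$
The implication $\Leftarrow$ is the triangle inequality. For the converse, draw $uzw$ as a path from $u^{-1}$ to $zw$. If it is not geodesic, it has a critical subpath. This subpath contains $z$, because $uz$ and $zw$ are geodesic. Replacing it by a geodesic gives a shorter path from $u^{-1}$ to $zw$, which passes through $m$. This proves (2).

Rearranging (2) gives
$$
T(uz)=\bigl\{\,w\in T(z):\ \|m^{-1}zw\|-|zw|\ \ge\ h(u)\,\bigr\},\qquad\text{where } h(u)=|u|-\|um\|.
$$
So $T(uz)$ depends on $u$ only through the integer $h(u)$, and it shrinks as $h(u)$ grows. Since $u$ is geodesic, $|h(u)|\le\|m\|$. The cones therefore form a finite chain. ∎

**Proof of Theorem 1.** There are finitely many words of length at most $K$, so by Theorem 2 the total number $c$ of cones is finite. The cones are the states of the minimal automaton of $L$. Thus $L$ is regular.

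Let $u,v$ be words with $v$ nonempty, and put $T_n=T(uv^n)$. The words $uv^K$ and $uv^{K+1}$ have the same last $K$ letters. By Theorem 2, one of $T_K$ and $T_{K+1}$ contains the other. The rule
$$
T_{n+1}=\{w: vw\in T_n\}
$$
preserves inclusions. So the sequence $T_K,T_{K+1},\dots$ is monotone, and it is constant once two consecutive terms agree. As there are only $c$ cones, $T_N=T_{N+1}$ for $N=K+c$.

Hence $uv^Nw\in L\iff uv^{N+1}w\in L$ for all $u,v,w$, the case of empty $v$ being trivial. By Schützenberger's theorem, $L$ is star-free. ∎

## 5. Proof of the Ladder Lemma

This is the standard curvature count, arranged to treat (A) and (B) together.

**The diagram.** The path $\alpha$ repeats no vertex, since its proper subpaths are geodesic and $d(a,b)\ge|\alpha|-2>0$. No inner vertex $x$ of $\alpha$ lies on $\beta$, since otherwise $|\beta|=d(a,x)+d(x,b)=|\alpha|$. Thus $\alpha\beta^{-1}$ is a simple closed path. By van Kampen's lemma [5, Chapter V, §§1–2], it bounds a reduced diagram, and this diagram is a closed disc. It has at least two faces, because $|\alpha|>\rho$.

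There are no vertices of degree 1, as relators are cyclically reduced. Erase the vertices of degree 2, merging edges into *arcs*. Interior arcs are pieces because the diagram is reduced. All vertices now have degree at least 3. In case (B), interior vertices have degree at least 4, by (T).

**The count.** Let $o(F)$ and $i(F)$ be the numbers of corners of a face $F$ at boundary vertices and at interior vertices, respectively. Put
$$
\kappa(F)=1-\frac{o(F)}4-\frac{i(F)}k .
$$
Let $O=\sum o(F)$ and $I=\sum i(F)$. Suppose there are $f$ faces, $E$ arcs, $V_o$ boundary vertices and $V_i$ interior vertices. Each face has as many sides as corners, and there are $V_o$ boundary arcs, so $2E=O+I+V_o$. The degree bounds give $V_o\le O/2$ and $V_i\le(\frac12-\frac1k)I$. By Euler's formula,
$$
1=f+V_o+V_i-E=f+\frac{V_o}2+V_i-\frac{O+I}2\ \le\ \sum_F\kappa(F). \tag{3}
$$
Equality forces every boundary vertex to have degree 3.

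No corner lies between two boundary arcs, so a face $F$ with $e$ boundary arcs has $o(F)\ge2e$. There are four cases.

1. If $e=0$, all sides of $F$ are pieces. So $F$ has more than $k$ corners, and $\kappa(F)<0$.
2. If $e\ge2$, then $\kappa(F)\le0$, with equality only if $F$ has exactly four sides.
3. Suppose $e=1$ and the boundary arc contains neither $a$ nor $b$ in its interior. Then the arc is a subpath of $\beta$ or a proper subpath of $\alpha$, so it is geodesic. The other sides are pieces covering at least half the perimeter, so there are more than $k/2$ of them. Thus $F$ has at least $k/2$ corners besides the two ends of the arc, and $\kappa(F)\le0$.
4. Suppose $e=1$ and the boundary arc contains $a$ or $b$ in its interior. Then $\kappa(F)\le\frac12$, with equality only if $F$ has exactly two sides.

At most two faces are of the last kind, so equality holds in (3). Therefore $a$ and $b$ lie inside the boundary arcs of two different two-sided faces, every other face has $\kappa=0$, and every boundary vertex has degree 3.

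**The row of faces.** Start in the face containing $a$ and cross its interior arc, which cuts the disc in two. Both ends of this arc are boundary vertices of degree 3. So in the next face, the sides before and after the arc are boundary arcs.

If they are the same arc, this face is the two-sided face containing $b$, and we have exhausted the disc. Otherwise case 2 shows that the face has exactly four sides. Its fourth side is again an interior arc with both ends on the boundary, so we cross it and repeat. The diagram is finite, so the process ends and exhibits the required row. ∎

## Appendix: avoiding Schützenberger's theorem

This appendix is not needed above. It derives star-freeness directly from Theorem 2, by a short special case of Schützenberger's own induction.

Let $Q$ be the finite set of cones. A word $x$ acts on $Q$ by $T\cdot x=\{w:xw\in T\}$, preserving inclusion. Let $[x]$ be the class of words that act as $x$ does, and call $|Qx|$ the *rank* of $x$. The rank of a word is at most that of any subword. There are finitely many classes, and $L$ is a union of classes. By downward induction, it suffices to show that the classes of rank $j\le|Q|$ are star-free if those of larger rank are. Recall that $A^*$, the complement of $\emptyset$, is star-free.

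Let $S$ be the set of words of rank less than $j$. Suppose that $a,b\in A$ and $axb\in S$, but $ax,xb\notin S$. Then $x$ has rank greater than $j$, since otherwise $Qax=Qx$ and so $Qaxb=Qxb$. By considering minimal subwords in $S$, we see that $S$ is a finite union of sets $A^*aA^*$ and sets $A^*a[x]bA^*$ with $x$ of rank greater than $j$. Hence $S$ is star-free.

Now let $y=zt$ have rank $j$, with $|z|=K$. If the shortest prefix of $y$ of rank $j$ is $xa$ with $a\in A$, put $P=[x]a$. If that prefix is empty, put $P=\{\varepsilon\}$. Define $P'$ symmetrically from the shortest suffix of rank $j$. Then
$$
E_y=(zA^*\cap PA^*\cap A^*P')\setminus S
$$
is star-free and contains $y$.

Every word in $E_y$ has rank $j$. So its action has the same fibres as that of the words in $P$, and the same image as that of the words in $P'$. Thus, if $zt'\in E_y$, then $t$ and $t'$ induce order-preserving maps on the chain $Qz$ with the same fibres and the same image. Such maps are equal, so $E_y\subseteq[y]$.

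Only finitely many different sets $E_y$ arise. Each class of rank $j$ is a union of some of them and finitely many words shorter than $K$, so it is star-free. ∎
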